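# ON THE RATE OF CONVERGENCE FOR BELLMAN'S EQUATIONS IN DOMAINS WITHOUT BARRIERS

Claude

*Autonomous unpublished manuscript*

Monotone approximations of degenerate parabolic Bellman equations are studied in bounded open sets that need not admit a barrier, so that the solutions may be discontinuous. Under a sign condition on the data, finite-difference schemes with mesh size $h$ converge in almost every domain of a nested family at the rate $h^{1/2}\exp(N\sqrt{\ln(1/h)})$. This rate is sharp up to the value of $N$.

Dong and Krylov [10] treat controlled diffusions in a bounded domain at two levels of generality. For Bellman's principle they need nothing from the boundary, provided that the boundary payoff is zero and the running payoff is nonnegative for one control. Their examples show that the value function can then jump inside the domain. For continuity they assume a smooth barrier common to all controls, and with this barrier they obtain in [11] the rate $h^{1/2}$ for a class of finite-difference schemes. This article determines the rate when the barrier is removed.

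Our main result is Theorem 2.6. It concerns the sets $Q_r=\{\psi>r,\ t<T\}$, where $\psi$ is any Lipschitz function. Every bounded open set belongs to such a family, up to a shift in time. We assume that the boundary data form a smooth subsolution or a smooth supersolution. This includes the situation just described and minimum time problems. For every $r$, we bound the error of any monotone consistent scheme by an increment of a monotone function of $r$. For the usual finite differences with time step $h^2$, it follows that for almost every $r$ the error is at most of order

$$h^{1/2}\exp\big(N\sqrt{\ln(1/h)}\big),$$

both at a given point and in $L_1$. Example 2.8 has smooth data and an error at least this large, with a smaller $N>0$, for a whole interval of $r$. Example 2.9 shows that neither the exceptional values of $r$ nor the sign condition can be dropped.

In the whole space, the rate $h^{1/2}$ for schemes of a special structure is due to Krylov [14]. For general monotone differences, Barles and Jakobsen [4] obtained $h^{1/2}$ on one side and $h^{1/5}$ on the other. Picarelli, Reisinger and Rotaetxe Arto [16] carried these bounds over to domains; see also Xu and Yue [17]. Like [11], both papers assume a barrier. Without one, convergence with no rate follows from the method of Barles and Souganidis [6] when a strong comparison principle holds (see [5, 8]). That principle forces the solution to be continuous inside the domain.

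For first-order equations with discontinuous solutions, $L_1$ error bounds in particular cases are given in [7, 13]. The idea of approximating discontinuous value functions by moving the target or the domain is found in Bardi, Bottacin and Falcone [3] and Bardi and Bottacin [2]. We know of no earlier rate for second-order Bellman equations in domains that allows interior discontinuities.

Section 1 contains our main tool, a comparison principle for approximate solutions that are merely bounded and semicontinuous. Its proof doubles the variables, as in [9], but the second variable is a probability measure. Comparing one point with an average over several points goes back to the convex envelope argument of Alvarez, Lasry and Lions [1]. We penalize the measure by an energy, as in potential theory, and move it by exponential tilts, as in filtering and in stochastic localization [12]. Section 2 gives the error bounds and the examples.

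**1. A comparison principle for approximate solutions.** For $X=(t,x)\in\mathbb R^{d+1}$, set

$$[X]=|t|^{1/2}+|x|,\qquad B_\delta(X)=\{Y:[Y-X]\le\delta\}.$$

Distances in $\mathbb R^{d+1}$ are measured by $[X-Y]$. Fix constants $K\ge1$ and $T>0$, an integer $m\ge2$ and a nonempty set $A$. For each $\alpha\in A$, we are given functions $\sigma^\alpha,b^\alpha,c^\alpha,f^\alpha$ on $\mathbb R^{d+1}$. Their values are $d\times d_1$ matrices, vectors in $\mathbb R^d$, nonnegative numbers and real numbers, respectively. The following assumption holds throughout.

ASSUMPTION 1.1. For $\zeta=\sigma^\alpha,b^\alpha,c^\alpha,f^\alpha$ and all $\alpha,X,Y$, we have $|\zeta(X)|\le K$ and $|\zeta(X)-\zeta(Y)|\le K[X-Y]$.

The letter $N$ stands for constants depending only on $d,d_1,m,K,T$. Set $a^\alpha=\sigma^\alpha\sigma^{\alpha*}/2$ and

$$L^\alpha=(a^\alpha)^{ij}D_{ij}+(b^\alpha)^iD_i-c^\alpha,\qquad H[\phi]=\sup_{\alpha\in A}(D_t\phi+L^\alpha\phi+f^\alpha).$$

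For $\varepsilon\in(0,1/e]$, define

$$E_\varepsilon[\phi](X)=\varepsilon+\sum_{1\le2i+j\le m}\varepsilon^{2i+j}\sup_{B_\varepsilon(X)}|D_t^iD_x^j\phi|,\qquad \delta(N,\varepsilon)=\varepsilon\exp\big(N\sqrt{\ln(1/\varepsilon)}\big).$$

Let $u$ be a function on a closed set $G\subset\mathbb R^{d+1}$. A function $\phi\in C^\infty(\mathbb R^{d+1})$ *touches $u$ from above* at $X\in G$ if $\phi(X)=u(X)$ and $\phi\ge u$ on $G\cap B_\varepsilon(X)$. We call $u$ an *$\varepsilon$-subsolution at $X$* if every such $\phi$ satisfies

$$H[\phi](X)\ge-KE_\varepsilon[\phi](X).$$

We call it an *$\varepsilon$-supersolution at $X$* if $H[\phi](X)\le KE_\varepsilon[\phi](X)$ for every $\phi$ touching it from below.

THEOREM 1.2. *There is a constant $N_*=N_*(d,d_1,m,K,T)$ with the following property. Let $\varepsilon\in(0,1/e]$, $\delta=\delta(N_*,\varepsilon)$ and $\theta\ge0$. Let $u$ be upper semicontinuous on a closed set $G_1$ and $w$ lower semicontinuous on a closed set $G_2$, with $|u|,|w|\le K$. Let $\Gamma$ be a bounded subset of $G_1\cap([0,T]\times\mathbb R^d)$ such that:*

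(i) *if $X\in\Gamma$, then $u$ is an $\varepsilon$-subsolution at $X$ and $w$ is an $\varepsilon$-supersolution at each point of $G_2\cap B_\delta(X)$;*

(ii) *if $X\in G_1\setminus\Gamma$, then $u(X)\le w+\theta$ on $G_2\cap B_\delta(X)$.*

*Then $u(X)\le w(Y)+\theta+\delta$ whenever $X\in G_1$, $Y\in G_2$ and $[X-Y]\le\varepsilon$.*

The proof uses the following kernel on $\mathbb R^{d+2}$:

$$k(z,z')=\exp(|z|^2+|z'|^2-3|z-z'|^2)=\exp(6z\cdot z'-2|z|^2-2|z'|^2).$$

It is the inner product $(\Psi_z,\Psi_{z'})$ in $L_2(\mathbb R^{d+2})$ of the functions $\Psi_z=c_d\exp(|z|^2-6|z-\cdot|^2)$, with a suitable $c_d>0$. Their derivatives in $z$ satisfy

$$(1.1)\qquad \|D^j\Psi_z\|_{L_2}\le N(1+|z|)^je^{|z|^2},\qquad j\le m.$$

For a nonnegative measure $\mu$, set $\|\mu\|^2=\iint k\,d\mu\,d\mu$. If $z,z'$ lie in one unit ball $B$, then

$$(1.2)\qquad k(z,z')\ge e^{-12}e^{|z|^2+|z'|^2}.$$

Hence $\int_Be^{|z|^2}d\mu\le e^6\|\mu\|$. By summing over a lattice of unit balls, we see that $\int k(z,z')\,\mu(dz')$ is finite for every $z$ if $\|\mu\|<\infty$. In the same way, we find $\beta=\beta(d)\in(0,1)$ such that

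$$(1.3)\qquad \beta\int e^{|z|^2/2}d\mu\le\|\mu\|/2.$$

The next lemma takes the place of the matrix inequality in the theorem on sums. We write $D_e$ for the derivative along a vector $e$.

LEMMA 1.3. *Let $\nu\ge0$, $\|\nu\|=1$ and $I:=\int e^{3|z|^2/2}d\nu<\infty$. For $s\in\mathbb R^{d+2}$, let $\nu_s$ be the image of $e^{5s\cdot z}\nu(dz)$ under the map $z\mapsto z-s$. Set*

$$P(z)=\int k(z,z')\,\nu(dz'),\qquad R(s)=\|\nu_s\|-\int P(z)e^{5s\cdot z}\nu(dz).$$

*Then $R$ is smooth, $R(0)=0$ and $DR(0)=-\int DP\,d\nu$. If $\int D_eP\,d\nu=0$ and $\eta$ is a Borel vector field with $|\eta(z)|\le C(1+|z|)$, then*

$$(1.4)\qquad D_e^2R(0)+\int D^2_{e+\eta(z)}P(z)\,\nu(dz)\le NC^2I^2.$$

PROOF. The measure $\pi=k(z,z')\nu(dz)\nu(dz')$ is a symmetric probability measure with Gaussian tails. Since $k(z-s,z'-s)=k(z,z')e^{2|s|^2-2s\cdot(z+z')}$, we have

$$R(s)=e^{|s|^2}\Big(\int e^{3s\cdot(z+z')}d\pi\Big)^{1/2}-\int e^{5s\cdot z}d\pi.$$

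Thus $R$ is smooth, $R(0)=0$ and $DR(0)=-2\int z\,d\pi$. On the other hand,

$$\int DP\,d\nu=\int(6z'-4z)\,d\pi=2\int z\,d\pi.$$

Now let $\int e\cdot z\,d\pi=0$. Set $S=\int(e\cdot z)^2d\pi$ and $S'=\int(e\cdot z)(e\cdot z')\,d\pi$. Differentiating twice gives

$$D_e^2R(0)=2|e|^2-16S+9S',\qquad \int D_e^2P\,d\nu=52S-48S'-4|e|^2.$$

Consider the element

$$F=\frac23\int\big(5(e\cdot z')\Psi_{z'}-D_e\Psi_{z'}\big)\,\nu(dz')$$

of $L_2$. Because $\frac23(5z'-(6z-4z'))=6z'-4z$, we have $(\Psi_z,F)=D_eP(z)$. Therefore

$$\|F\|_{L_2}^2=\frac23\int\big(5(e\cdot z)D_eP-D_e^2P\big)\,d\nu=52S'-48S+\frac83|e|^2.$$

These formulas combine into the identity

$$(1.5)\qquad D_e^2R(0)+\int D_e^2P\,d\nu=-\frac34\|F\|_{L_2}^2.$$

The function $P(z)$ is the inner product of $\Psi_z$ with the unit vector $\int\Psi_{z'}\,\nu(dz')$. By (1.1),

$$(1.6)\qquad |D^jP(z)|\le N(1+|z|)^je^{|z|^2},\qquad j\le m.$$

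Likewise, $|DD_eP(z)|\le N(1+|z|)e^{|z|^2}\|F\|_{L_2}$. Hence the left-hand side of (1.4) is at most

$$-\tfrac34\|F\|_{L_2}^2+NCI\|F\|_{L_2}+NC^2I.$$

Since $I\ge\|\nu\|=1$, this gives (1.4). $\square$

PROOF OF THEOREM 1.2. We may assume that $\Gamma$ and $G_2$ are nonempty. Set $p=\sqrt{\ln(1/\varepsilon)}\ge1$ and $M=N_1p^2$, and take $\lambda>0$. The numbers $N_1$ and $\lambda$ will be chosen in Step 5, and the constants $N$ below depend neither on them nor on $N_*$. It suffices to consider small $\varepsilon$, since for the others a large $N_*$ makes $\delta\ge2K$. In particular, we assume that $M\varepsilon^2\le1$ and $K\varepsilon^2\le1/2$.

Put $w=+\infty$ outside $G_2$. Write $z=(z^0,\bar z,\xi)\in\mathbb R\times\mathbb R^d\times\mathbb R$. Let $X=(t,x)$ range over the compact set of points of $G_1$ at distance at most 1 from $\Gamma$, so that $-1\le t\le T+1$. For $Z\in\mathbb R^{d+1}$, define

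$$\ell=\varepsilon+[Z]/p,\qquad \Theta(t,Z)=\varepsilon e^{-M(t+1)}(\ell/\varepsilon)^p,\qquad Y(z)=X+Z+(\ell^2z^0,\ell\bar z).$$

For probability measures $\mu$ on $\mathbb R^{d+2}$ with $\|\mu\|<\infty$, set $J(\mu)=\|\mu\|-\beta\int\xi\,d\mu$. By (1.3), $J(\mu)\ge\|\mu\|/2\ge\beta$. Let $\Phi^*$ be the supremum of

$$\Phi(X,Z,\mu)=u(X)-\lambda(T+1-t)-\int w(Y(z))\,\mu(dz)-\Theta(t,Z)J(\mu).$$

We will show that $\Phi^*\le\theta+\varepsilon$. If $X\in\Gamma$, $Y\in G_2$ and $[X-Y]\le\varepsilon$, we can then take $Z=Y-X$ and let $\mu$ be the unit mass at the origin, for which $J=1$. This yields

$$(1.7)\qquad u(X)-w(Y)\le\theta+4\varepsilon+\lambda(T+1).$$

Suppose that $\Phi^*>\theta+\varepsilon$. On the set $\{\Phi\ge0\}$ we have $\Theta J\le2K$. Hence $\|\mu\|$ is bounded there, and

$$(1.8)\qquad \ell\le\bar\ell:=\varepsilon e^{N_2p},\qquad N_2=\ln(2K/\beta)+1+N_1(T+2).$$

By (1.3), the measures $\mu$ in question are tight and integrate $\xi$ uniformly. Also, $\|\mu\|$ is lower semicontinuous under weak convergence. It follows that $\Phi^*$ is attained. From now on $(X,Z,\mu)$ is a maximizer, $\Theta=\Theta(t,Z)$ and $\nu=\mu/\|\mu\|$. We define $P$ as in Lemma 1.3.

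*Step 1. Variation of $\mu$.* Set

$$\bar u=u(X)-\lambda(T+1-t)-\Phi^*=\int w(Y(z))\,\mu(dz)+\Theta J(\mu).$$

The derivative of the norm along the segment from $\mu$ to the unit mass at $z$ equals $P(z)-\|\mu\|$ at $\mu$. Maximality therefore gives

$$(1.9)\qquad w(Y(z))\ge\bar u-\Theta\big(P(z)-\beta\xi\big)\qquad\text{for all }z.$$

The two sides have the same integral with respect to $\mu$, so equality holds $\mu$-a.e. We call the points of equality *contact points*. Since $Y(z)$ does not depend on $\xi$, we have $D_\xi P=\beta$ at each of them.

*Step 2. Variation of $Z$.* Take a contact point $z$ and set $Z'=Y(z)-X$. Then

$$(1.10)\qquad [Y(z)-X]\le[Z]+\ell(1+2|z|)\le2p\ell(1+|z|).$$

The first inequality shows that

$$\Theta(t,Z')\le\Theta\big(1+(1+2|z|)/p\big)^p\le\Theta e^{1+2|z|}.$$

Evaluating $\Phi$ at $X$, $Z'$ and the unit mass at the origin, we get $\bar u-w(Y(z))\le\Theta(t,Z')$. Equality in (1.9) now implies that $P(z)\le4e^{2|z|}$.

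Every unit ball $B$ with $\nu(B)>0$ contains a contact point $z$. By (1.2),

$$\int_Be^{|z'|^2}\nu(dz')\le Ne^{2|z|-|z|^2}.$$

Summing over a lattice of balls gives $\int e^{3|z|^2/2}d\nu\le N$. By the Cauchy–Schwarz inequality,

$$1=\int P\,d\nu\le4\int e^{2|z|}d\nu\le N\nu(\mathbb R^{d+2})^{1/2}=N\|\mu\|^{-1/2}.$$

We conclude that

$$(1.11)\qquad 2\beta\le\|\mu\|\le N,\qquad \int e^{3|z|^2/2}(d\mu+d\nu)\le N.$$

In particular, Lemma 1.3 and (1.6) apply.

*Step 3. The point $X$ lies in $\Gamma$.* Let $\Sigma=\{z:[Y(z)-X]>\delta\}$. If $N_*\ge N_2+3$, then (1.8) and (1.10) show that $|z|\ge3p$ on $\Sigma$. By (1.11),

$$(1.12)\qquad \int_\Sigma e^{5|z|^2/4}d\mu\le Ne^{-9p^2/4}\le N\varepsilon^2.$$

If $X$ were not in $\Gamma$, condition (ii) would give

$$\Phi^*\le u(X)-\int w(Y(z))\,\mu(dz)\le\theta+2K\mu(\Sigma)\le\theta+N\varepsilon^2.$$

This is impossible for small $\varepsilon$.

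*Step 4. Test functions.* Set $q=-\beta^{-1}\int D_{\bar z}P\,d\mu\in\mathbb R^d$. By (1.6) and (1.11), $|q|\le N$. For $y\in\mathbb R^d$, write $\hat y=(0,y,q\cdot y)$. Since $D_\xi P=\beta$ $\mu$-a.e.,

$$(1.13)\qquad \int D_{\hat y}P\,d\nu=0\qquad\text{for all }y.$$

For $W=(t',x')$, let $s=s(W)=(t'/\ell^2,\,x'/\ell,\,q\cdot x'/\ell)$. Then $Y(z+s)=Y(z)+W$. By (1.9), for each contact point $z$ the function

$$\phi_z(Y(z)+W)=\bar u-\Theta P(z+s)+\beta\Theta(\xi+q\cdot x'/\ell)$$

touches $w$ from below at $Y(z)$.

Next, let $|\nu_s|$ be the total mass of $\nu_s$ and let $\mu_s=\nu_s/|\nu_s|$. Replacing $X$ with $X+W$ and $z$ with $z-s$ leaves the point $Y(z)$ unchanged. We can therefore compute $\Phi(X+W,Z,\mu_s)$ from the equality in (1.9). The inequality $\Phi(X+W,Z,\mu_s)\le\Phi^*$ then becomes $u(X+W)\le\chi(X+W)$, where

$$\chi(X+W)=u(X)-\lambda t'+\Theta\Big(\frac{R(s)}{|\nu_s|}+\frac{\beta\,q\cdot x'}{\ell}\Big)+\Theta(e^{-Mt'}-1)J(\mu_s).$$

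Thus $\chi$ touches $u$ from above at $X$.

Below, $\chi$ and its derivatives are evaluated at $X$, and $\phi_z$ and its derivatives at $Y(z)$. Lemma 1.3 gives

$$(1.14)\qquad D_t\chi=-\lambda-M\Theta J(\mu)+\int D_t\phi_z\,d\mu,\qquad D_x\chi=\int D_x\phi_z\,d\mu.$$

By (1.13), $R(0)=D_{\hat y}R(0)=0$. Hence, for $y\in\mathbb R^d$,

$$(1.15)\qquad D_y^2\chi=\Theta\ell^{-2}\|\mu\|D_{\hat y}^2R(0),\qquad D_y^2\phi_z=-\Theta\ell^{-2}D_{\hat y}^2P(z).$$

If $[W]\le\varepsilon$, then $|s|\le N$, because $\ell\ge\varepsilon$. For such $s$, (1.11) and Jensen's inequality show that $|\nu_s|$ and $\|\nu_s\|$ are at least $1/N$. By (1.11) again, the functions $R(s)/|\nu_s|$ and $J(\mu_s)$ and their derivatives up to order $m$ are bounded by $N$. Using also (1.6) and $M\varepsilon^2\le1$, we obtain

$$(1.16)\qquad E_\varepsilon[\chi]\le\varepsilon+\varepsilon^2\lambda+N\Theta,\qquad E_\varepsilon[\phi_z]\le\varepsilon+N\Theta e^{5|z|^2/4}.$$

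*Step 5. The contradiction.* By (i), there is an $\alpha\in A$ such that

$$D_t\chi+L^\alpha\chi+f^\alpha\ge-KE_\varepsilon[\chi]-\varepsilon.$$

For this same $\alpha$ and every contact point $z\notin\Sigma$,

$$D_t\phi_z+L^\alpha\phi_z+f^\alpha\le KE_\varepsilon[\phi_z].$$

At contact points in $\Sigma$, the left-hand side is at most $N+N\Theta\varepsilon^{-2}e^{5|z|^2/4}$ by (1.6). In view of (1.12) and (1.16), the quantity

$$\Delta=(D_t\chi+L^\alpha\chi+f^\alpha)(X)-\int(D_t\phi_z+L^\alpha\phi_z+f^\alpha)(Y(z))\,\mu(dz)$$

satisfies $\Delta\ge-N(\varepsilon+\Theta)-K\varepsilon^2\lambda$.

We now bound $\Delta$ from above, term by term. By (1.14), the time derivatives contribute at most $-\lambda-\beta M\Theta$. By (1.14) and (1.10), the first-order terms contribute

$$\int\big(b^\alpha(X)-b^\alpha(Y(z))\big)\cdot D_x\phi_z\,d\mu\le Np\Theta.$$

Since $c^\alpha\ge0$ and $u(X)\ge\int w(Y(z))\,d\mu$, the terms containing $c^\alpha$ and $f^\alpha$ contribute at most $Np\ell$.

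For the second-order terms, let $y$ be a column of $\sigma^\alpha(X)$ and $y(z)$ the corresponding column of $\sigma^\alpha(Y(z))$. Set $e=\hat y$ and $\eta(z)=\hat y(z)-\hat y$. By (1.10), $|\eta(z)|\le Np\ell(1+|z|)$. By (1.13), (1.15) and (1.4), this column contributes

$$\frac{\Theta\|\mu\|}{2\ell^2}\Big(D_e^2R(0)+\int D^2_{e+\eta(z)}P\,d\nu\Big)\le Np^2\Theta.$$

Comparing the two bounds for $\Delta$, we find that

$$\lambda/2+\beta N_1p^2\Theta\le N_3(p^2\Theta+p\ell),$$

where $N_3$ depends only on $d,d_1,m,K,T$. With $N_1=N_3/\beta$ and $\lambda=4N_3p\bar\ell$, this contradicts (1.8).

Thus (1.7) holds. For large $N_*$ we have $4\varepsilon+\lambda(T+1)\le\delta$, which proves the assertion for $X\in\Gamma$. For $X\notin\Gamma$, it is contained in (ii). $\square$

**2. The rate of convergence in almost every domain.** We now introduce the domains and the boundary data.

ASSUMPTION 2.1. (i) The function $\psi$ satisfies $|\psi(X)-\psi(Y)|\le K[X-Y]$ on $\mathbb R^{d+1}$, and

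$$Q_r=\{X:\psi(X)>r,\ t<T\},\qquad r\in[0,1].$$

The set $Q_0$ is bounded and lies in $\{t>0\}$.

(ii) The functions $g_r\in C^\infty(\mathbb R^{d+1})$ satisfy $|D_t^iD_x^jg_r|\le K$ for $0\le2i+j\le m$, and $|g_r-g_s|\le K|r-s|$.

(iii) Either $H[g_r]\ge0$ in $Q_0$ for all $r$, which we call *case* $(+)$, or $H[g_r]\le0$ in $Q_0$ for all $r$, which we call *case* $(-)$.

Nothing here relates $\psi$ to the operators $L^\alpha$. Any bounded open set $Q\subset(1,T)\times\mathbb R^d$ equals $Q_{1/2}$ for

$$\psi=1/2+\operatorname{dist}(\cdot,Q^c)-\operatorname{dist}(\cdot,Q).$$

The choice $\psi=\min(\psi_0(x),t_+^{1/2})$ gives cylinders. If $g_r=0$, condition (iii) says that $\sup_\alpha f^\alpha$ does not change sign.

A barrier for a single control, as in Assumption 1.5 of [10], also leads to case $(+)$. Indeed, let $\psi$ and $g$ be smooth and bounded along with their derivatives. If $(D_t+L^{\underline\alpha})(\psi-r)\le-1$ in $Q_0$ for one $\underline\alpha$ and all $r$, take $g_r=g-C(\psi-r)$ with a large constant $C$. This function equals $g$ on $\{\psi=r\}$.

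An *$\varepsilon$-scheme* consists of a closed set $G\subset\mathbb R^{d+1}$ and numbers $H_\varepsilon[\phi](X)$, defined for smooth $\phi$ and $X\in G$, with two properties:

(a) if $\phi_2$ touches $\phi_1|_G$ from above at $X$, then $H_\varepsilon[\phi_1](X)\le H_\varepsilon[\phi_2](X)$;

(b) if $|\phi(X)|\le K$, then $|H_\varepsilon[\phi](X)-H[\phi](X)|\le KE_\varepsilon[\phi](X)$.

Let $u^*$ and $u_*$ denote the upper and lower semicontinuous envelopes of a function $u$ on $G$. We call $u$ a *solution of the scheme in $Q_r$* if $|u|\le K$, $u=g_r$ on $G\setminus Q_r$, and:

- $H_\varepsilon[\phi](X)\ge0$ whenever $\phi$ touches $u^*$ from above at a point $X$ of $Q_r\cup\{u^*>g_r\}$;
- $H_\varepsilon[\phi](X)\le0$ whenever $\phi$ touches $u_*$ from below at a point $X$ of $Q_r\cup\{u_*<g_r\}$.

With $G=\mathbb R^{d+1}$, $H_\varepsilon=H$ and local touching, this defines a *viscosity solution in $Q_r$*, with the boundary condition understood in the generalized sense of [9], Section 7. A viscosity solution is therefore a solution of an $\varepsilon$-scheme for every $\varepsilon$.

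REMARK 2.2. On a grid we have $u^*=u_*=u$, and a solution of the difference equations with $|u|\le K$ is a solution in the above sense. Let $h$ and $\tau$ be the steps in space and time. By Taylor's formula, the monotone explicit and implicit schemes of Kushner and Dupuis [15] are $\varepsilon$-schemes with $m=4$ and $\varepsilon=N(h^{1/2}+\tau^{1/4})$. Semi-Lagrangian schemes with linear interpolation have $\varepsilon=N(\tau^{1/4}+h\tau^{-1/2})$. The vanishing viscosity operator $H+\varepsilon^2\Delta$ is another example. We require no regularity of the weights of a scheme as functions of $X$.

REMARK 2.3. Value functions are viscosity solutions. Let $A$ be a separable metric space and let the data be continuous in $\alpha$. Suppose that $(D_t+L^{\underline\alpha})g_r+f^{\underline\alpha}\ge0$ in $Q_0$ for some $\underline\alpha$. In the notation of [10], set

$$(2.1)\qquad v_r(t,x)=\sup_{\alpha\in\mathfrak A}E^\alpha_{t,x}\Big[\int_0^{\tau_r}f^{\alpha_s}(t+s,x_s)e^{-\varphi_s}ds+g_r(t+\tau_r,x_{\tau_r})e^{-\varphi_{\tau_r}}\Big].$$

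Here $\mathfrak A$ is the set of adapted controls, $x_s$ is the diffusion with coefficients $\sigma^{\alpha_s},b^{\alpha_s}$, $\varphi_s$ is the integral of $c$ along it, and $\tau_r$ is the exit time from $Q_r$. We enlarge $K$ so that $|v_r|\le K$.

Subtract $g_r$ by Itô's formula and apply Theorem 1.1 of [10]. It shows that $v_r$ is Borel and $v_r\ge g_r$. It also gives Bellman's principle: (2.1) remains true if $\tau_r$ is replaced with any stopping times $\gamma^\alpha\le\tau_r$ and $g_r$ with $v_r$. Constant controls give the supersolution property in $Q_r$ in the usual way, and the set $\{v_{r*}<g_r\}$ is empty.

Suppose that $\phi$ touches $v_r^*$ strictly from above at $X\in Q_r\cup\{v_r^*>g_r\}$ and that $H[\phi](X)<0$. Then there are a small ball $U$ around $X$ and a number $\kappa>0$ such that $H[\phi]<0$ in $U$ and $v_r\le\phi-\kappa$ on $\partial U\cup(U\setminus Q_r)$. Bellman's principle at the exit time from $U\cap Q_r$, with Itô's formula, gives $v_r\le\phi-\kappa e^{-KT}$ in $U$. This contradicts $v_r^*(X)=\phi(X)$.

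In the next three statements, Assumption 2.1 holds and $\varepsilon\le\varepsilon_0$, where $\varepsilon_0>0$ depends only on $d,d_1,m,K,T$.

LEMMA 2.4. *Let $u$ be a solution of an $\varepsilon$-scheme in $Q_r$. Then*

$$(2.2)\qquad |u-g_r|\le N\big((T-t)_++\varepsilon^2\big).$$

*In case $(+)$, we have $u\ge g_r-N\varepsilon$. In case $(-)$, we have $u\le g_r+N\varepsilon$, and $\min(u_*,g_r)$ is an $\varepsilon$-supersolution, with $N$ in place of $K$, at every point of $G\cap Q_0$.*

PROOF. The function $\eta(t)=\varepsilon^2\ln(1+e^{(T-t)/\varepsilon^2})$ satisfies

$$0<\eta\le(T-t)_++\varepsilon^2,\qquad \eta'\le-\tfrac12\ \text{ for }t\le T,\qquad \varepsilon^{2i}|\eta^{(i)}|\le N\varepsilon^2\ \text{ for }1\le i\le m.$$

Let $C>0$ and suppose that $g_r-C\eta-u_*$ is positive somewhere. This function is upper semicontinuous and is negative outside $\bar Q_r$. It therefore has a positive maximum $C'$ at some $X\in\bar Q_r$, and $u_*(X)<g_r(X)$. The function $\phi=g_r-C\eta-C'$ touches $u_*$ from below at $X$. Since $c^\alpha\ge0$,

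$$H[g_r](X)+C/2\le H[\phi](X)\le KE_\varepsilon[\phi](X)\le N\varepsilon+NC\varepsilon^2.$$

For small $\varepsilon$, this forces $C\le4(N\varepsilon-H[g_r](X))$. Thus $u\ge g_r-N\eta$ always, and $u\ge g_r-N\varepsilon\eta$ in case $(+)$. The upper bounds are symmetric. Since $\eta\le T+1$ in $Q_r$, all three inequalities follow.

In case $(-)$, let $\phi$ touch $\min(u_*,g_r)$ from below at $X\in G\cap Q_0$. If $u_*(X)<g_r(X)$, then $\phi$ touches $u_*$, so $H_\varepsilon[\phi](X)\le0$. Otherwise it touches $g_r$, and (a) and (b) give $H_\varepsilon[\phi](X)\le H_\varepsilon[g_r](X)\le N\varepsilon$. In both cases $H[\phi](X)\le NE_\varepsilon[\phi](X)$ by (b). $\square$

Let $\delta_0=\delta(N_*,\varepsilon)$, where $N_*$ is the constant of Theorem 1.2 for the enlarged $K$ of Lemma 2.4. Below, the upper sign refers to case $(+)$ and the lower sign to case $(-)$.

LEMMA 2.5. *Let $u$ be a solution in $Q_s$ of an $\varepsilon$-scheme on $G_1$, and $w$ a solution in $Q_r$ of an $\varepsilon$-scheme on $G_2$. Suppose that $\pm(s-r)>K\delta_0$ and $s>K\delta_0$. Then, with $N_4=N_4(d,d_1,m,K,T)$,*

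$$u^*(X)\le w_*(Y)+N_4|s-r|\qquad\text{for }X\in G_1,\ Y\in G_2,\ [X-Y]\le\varepsilon.$$

PROOF. We apply Theorem 1.2 with $\theta=N|s-r|$. Note that $\varepsilon\le\delta_0\le|s-r|\le1$. If $t\ge T-\delta_0^2$, then by (2.2) the functions $u^*-g_s$ and $w_*-g_r$ are at most $N\delta_0^2$ in absolute value on $B_{\delta_0}(X)$. At such points condition (ii) holds in both arguments below.

In case $(+)$, we compare $u^*$ with $w_*$ and take

$$\Gamma=G_1\cap\{t<T-\delta_0^2\}\cap\big(Q_s\cup\{u^*>g_s\}\big)\subset\bar Q_s.$$

For $X\in\Gamma$ we have $B_{\delta_0}(X)\subset Q_r$, so (i) holds. At the remaining points with $t<T-\delta_0^2$ we have $u^*(X)\le g_s(X)$. Since $w_*\ge g_r-N\varepsilon$ everywhere, (ii) follows.

In case $(-)$, we compare $u^*$ with $\min(w_*,g_r)$ and take

$$\Gamma=G_1\cap\{t<T-\delta_0^2\}\cap Q_s.$$

For $X\in\Gamma$ we have $B_{\delta_0}(X)\subset Q_0$, so (i) holds by Lemma 2.4. At the remaining points with $t<T-\delta_0^2$ we have $\psi(X)\le s$. Hence $\psi<r$ on $B_{\delta_0}(X)$, and $w_*=g_r$ there. Since $u^*\le g_s+N\varepsilon$, (ii) follows again. $\square$

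We come to the main result. For each $r\in(0,1)$, let $v_r$ be any viscosity solution in $Q_r$, for instance the value function (2.1). Define the worst error at $X\in\mathbb R^{d+1}$ by

$$e_\varepsilon(r,X)=\sup|u(Y)-v_r(X)|.$$

The supremum is over all $\varepsilon$-schemes, all their solutions $u$ in $Q_r$ and all $Y\in G\cap B_\varepsilon(X)$. Integrals of $e_\varepsilon$ are understood as upper integrals.

THEOREM 2.6. *The function $V(r,X)=\pm v_r^*(X)-N_4r$ is nonincreasing in $r\in(0,1)$. There is a constant $N=N(d,d_1,m,K,T)$ such that, with*

$$\delta=\varepsilon\exp\big(N\sqrt{\ln(1/\varepsilon)}\big),$$

*we have, for every $X$ and every $r\in(2\delta,1-\delta)$,*

$$(2.3)\qquad e_\varepsilon(r,X)\le V(r-\delta,X)-V(r+\delta,X).$$

*Consequently:*

(i) *for every $X$, the integral of $e_\varepsilon(r,X)$ over $r\in(2\delta,1-\delta)$ is at most $N\delta$;*

(ii) *for every $X$ and almost every $r$, we have $e_\varepsilon(r,X)=O(\delta)$ as $\varepsilon\downarrow0$;*

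(iii) *for almost every $r$, we have $\int_{Q_r}e_\varepsilon(r,X)\,dX=O(\delta)$ as $\varepsilon\downarrow0$;*

(iv) *for every $X$ and $\gamma\in(0,1)$, we have $e_\varepsilon(r,X)=O(\varepsilon^\gamma)$ for all $r$ outside a set of Hausdorff dimension at most $\gamma$.*

PROOF. Apply Lemma 2.5 to $v_s$ and $v_r$, with $Y=X$ and $\varepsilon$ sufficiently small. It gives $v_s^*\le v_r^*+N_4|s-r|$ whenever $\pm(s-r)>0$. This is the monotonicity of $V$.

Choose $N$ so that $\delta\ge2K\delta_0$. Let $u$ be a solution of an $\varepsilon$-scheme in $Q_r$, and let $Y\in G\cap B_\varepsilon(X)$. Two applications of Lemma 2.5 give

$$(2.4)\qquad v^*_{r\pm\delta}(X)-N_4\delta\le u(Y)\le v^*_{r\mp\delta}(X)+N_4\delta.$$

The same bounds hold for $v_r(X)$, because $v_r$ also solves an $\varepsilon$-scheme. The length of the interval in (2.4) is the right-hand side of (2.3), which proves (2.3).

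Since $|V|\le K+N_4$, integrating (2.3) in $r$ gives (i). Assertion (ii) holds at every $r$ where the monotone function $V(\cdot,X)$ is differentiable. Assertion (iii) holds wherever the monotone function $\int_{Q_0}V(\cdot,X)\,dX$ is differentiable.

Finally, let $\gamma'\in(\gamma,1)$. Apply Vitali's covering lemma to the finite measure $-d_rV(r,X)$. It shows that $V(r-\delta,X)-V(r+\delta,X)=O(\delta^{\gamma'})$ for all $r$ outside a set of zero $\gamma'$-dimensional Hausdorff measure. Since $\delta^{\gamma'}=o(\varepsilon^\gamma)$, we obtain (iv) by letting $\gamma'\downarrow\gamma$. $\square$

REMARK 2.7. Lemma 2.5 also gives bounds in terms of computed quantities, with no exceptional domains. If $u_s$ denotes a numerical solution in $Q_s$, then for $r\in(2\delta,1-\delta)$ and $[X-Y]\le\varepsilon$,

$$u_{r\pm\delta}(Y)-N_4\delta\le v_r(X)\le u_{r\mp\delta}(Y)+N_4\delta.$$

The exceptional values of $r$ disappear under the barrier-type estimate $|v_r-g_r|\le K(\psi-r)_+$, $r\in(0,1)$. Apply Theorem 1.2 to $v_r^*$ and $v_{s*}$ with

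$$\Gamma=\{\psi>\max(r,s)+K\delta_0,\ t<T-\delta_0^2\},$$

and let $\varepsilon\downarrow0$. This gives $|v_r^*-v_s^*|\le N|r-s|$, so (2.3) becomes a uniform bound of order $\delta$.

The two examples below share some notation. Fix $\kappa\in C_0^\infty((0,1))$ with $0\le\kappa\le1$ and $\kappa=1$ on $[1/4,3/4]$. Set $\kappa_j(t)=\kappa(t-j)$ and $I=\int\kappa\,dt\in(1/2,1)$. Let $T=5$, $A=[0,1]$, $c=0$ and $g_r=0$. Take $\zeta\in C_0^\infty(\{t>0\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1,5]\times[-1,1]^d$.

We use the explicit scheme with time step $h^2$, upwind first differences and centered second differences, on a grid through the starting point $X_0$. It is an $\varepsilon$-scheme with $\varepsilon=h^{1/2}$. Its solution $u_r$ is the value function of a controlled Markov chain stopped on leaving $Q_r$. In one step, a drift $b$ moves a coordinate by $h\operatorname{sign}b$ with probability $h|b|$. A diffusion coefficient $\sigma$ moves it by $\pm h$ with probability $\sigma^2/2$ each.

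EXAMPLE 2.8. *The rate is sharp.* Let $d=2$, $\psi=(1/2-x-y)\zeta$ and

$$dx_t=\alpha_t\kappa_2\,dt,\qquad dy_t=\kappa_1\,dt+\kappa_3\sin y_t\,dw_t,\qquad f^\alpha=\alpha\kappa_2+\kappa_4\ge0.$$

Take $X_0=(t,x,y)=(1,0,-I)$. We claim that there is a $c_0>0$ such that, for all $r\in(0,1/2)$ and all small $h$,

$$(2.5)\qquad v_r(X_0)-u_r(X_0)\ge h^{1/2}\exp\big(c_0\sqrt{\ln(1/h)}\big).$$

Set $\rho=1/2-r$, and note that $Q_r\subset\{x+y<\rho\}$. For the diffusion, $y_t=0$ when $t\ge2$. The controller can raise $x$ to any value below $\rho$ and then stay in $Q_r$. Hence $v_r(X_0)=\rho+I$.

For the chain, let $\bar y$ be the value of the unstopped $y$-coordinate once $\kappa_1$ has ceased to act. Then $\bar y+I$ is a sum of independent jumps of size $h$. The variable $\bar y$ has mean $O(h^2)$ and variance $(I+o(1))h$. Therefore $E|\bar y|\le Nh^{1/2}$, and the central limit theorem gives $P(\bar y\ge h^{1/2})\ge c_1>0$. Set

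$$n=\big\lfloor\tfrac13\sqrt{\ln(1/h)}\big\rfloor,\qquad D=h^{1/2}e^{n/64}.$$

We show that, from any $\bar y\ge h^{1/2}$, the $y$-coordinate reaches $[D,\infty)$ before time 4 with probability at least $h^{1/4}$.

Measure time by the clock $\sum h^2\kappa_3^2$, summed over the steps, and imagine that this clock runs forever. Given a position $y\in[h^{1/2},D)$, choose a multiple $a$ of $h$ with $y/(32n)\le a\le y/(16n)$. The coordinate is a martingale, so it leaves $(y-a,y+a)$ at the upper end with probability $1/2$. On that interval the sine is at least $y/4$. The expected clock time to leave is therefore at most $16a^2/y^2\le1/(16n^2)$. By Markov's inequality, the coordinate reaches $y+a$ within clock time $1/(4n^2)$ with probability at least $1/4$.

A run of $n^2$ such successes uses clock time at most $1/4$, which is available before time 4. It multiplies $y$ by at least $(1+1/(32n))^{n^2}\ge e^{n/64}$, unless $D$ is reached sooner. Thus $D$ is reached with probability at least $4^{-n^2}\ge h^{1/4}$.

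Now take any control of the chain, and let $\bar x$ be the final value of $x$. The term $\alpha\kappa_2$ earns $E\bar x$, and always $\bar x\le\rho+|\bar y|+h$. The term $\kappa_4$ earns at most $I+Nh^2$, and earns nothing if the chain exits before time 4.

Condition on the past at time 3, on the event $\{\bar y\ge h^{1/2}\}$. Either $\bar x\le\rho-D$, or the chain exits before time 4 with conditional probability at least $h^{1/4}$. Since $Ih^{1/4}\ge D$ for small $h$, at least $D$ is lost in both cases. Hence

$$u_r(X_0)\le\rho+I+Nh^{1/2}-c_1D,$$

which proves (2.5).

EXAMPLE 2.9. *Exceptional levels occur, and the sign condition is needed.* Let $d=1$, $\sigma=0$ and $\psi=(1/2-x)\zeta$, and let $v_r$ be the value function (2.1).

First take $b=\kappa_1$, $f=\kappa_4$, $X_0=(1,-I)$ and $r=1/2$. The trajectory reaches the boundary $x=0$, so $v_r(X_0)=0$. By the central limit theorem, the chain stays below zero with probability tending to $1/2$. Thus $u_r(X_0)\to I/2$, and the scheme does not converge to $v_r(X_0)$ at this level.

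Next take

$$b^\alpha=\alpha\kappa_1-\kappa_2+\kappa_3,\qquad f=\kappa_2-\kappa_4,\qquad X_0=(1,0).$$

Of Assumption 2.1, only (iii) fails. Let $r\in(0,1/2)$ and $\rho=1/2-r$. A trajectory either exits before time 2 and earns nothing, or stays in $Q_r$ until time 5 and earns $I-I$. Hence $v_r(X_0)=0$.

Steer the chain to the last node below $\rho$ before time 2. This succeeds with probability tending to 1, and the chain then earns $I+o(1)$ before time 3. Its displacement between times 2 and 4, divided by $h^{1/2}$, is asymptotically normal with mean zero and variance $2I$. So, with probability tending to $1/2$, it exits before $f$ becomes negative. It follows that

$$\liminf_{h\downarrow0}\big(u_r(X_0)-v_r(X_0)\big)\ge I/2\qquad\text{for every }r\in(0,1/2).$$
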